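\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\mathsf{rk}}
\newcommand{\bk}{\mathsf{bk}}
\newcommand{\OST}{\textsc{Online Stability Testing}}
\newcommand{\BST}{\textsc{Batch Stability Testing}}
\newcommand{\probdef}[3]{\begin{description}\setlength\itemsep{-.3ex}
\item[\normalfont #1]\item[\emph{Input:}] #2\item[\emph{Task:}] #3\end{description}}

\title{Testing Stability after Preprocessing:\\ The Gusfield--Irving Problem and Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

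\begin{abstract}
Gusfield and Irving (1989) asked whether an instance of \textsc{Stable Marriage} with $n$ men and $n$ women can be preprocessed so that matchings can afterwards be checked for stability in subquadratic time each.
The question has been regarded as closed since Dabney and Dean (2010) announced nearly linear time per matching.
We show that their bound, as stated, would detect triangles in dense graphs in nearly quadratic time, and we answer the question anew.
If the matchings are given together, then $n$ of them can be checked in $O(n^{1.791})$ time each, and subquadratic testing by a polynomial margin is equivalent to subcubic Boolean matrix multiplication.
If they arrive one at a time, then $o(n^2)$ time per matching is achievable after $O(n^2)$ preprocessing, and a polynomial saving is possible if and only if the online matrix-vector hypothesis fails.
The difficulty comes entirely from pairs that occur in no stable matching: all other pairs can be checked in $O(n)$ time by a randomized test.
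\end{abstract}

\section{Introduction}

An instance of \textsc{Stable Marriage}~\cite{GS62} consists of $n$ men and $n$ women, each of whom ranks the agents of the other side.
A perfect matching is \emph{stable} if no man and woman would both rather be with each other than with their partners.
A matching can be written down in $O(n)$ words, but checking its stability takes $\Theta(n^2)$ time in the worst case, even with random access to the preferences~\cite{NH90}.

Often many matchings have to be checked against the same preferences, for instance when they are produced by a heuristic that pursues some other goal.
It is then natural to invest in preprocessing.
The prospects look good, because the \emph{rotation poset}, which represents all stable matchings, can be built in $O(n^2)$ time.
Among the twelve open problems at the end of their book, Gusfield and Irving~\cite{GI89} asked whether preprocessing allows each matching to be checked in subquadratic time.

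Dabney and Dean~\cite{DD10} announced a strong positive answer: $k$ matchings of an instance with $m$ acceptable pairs can be checked in $O((m+kn)\log^2 n)$ time in total.
The problem has since been listed as solved~\cite{Man13}.
We show that this bound is incompatible with the standard conjectures on Boolean matrix multiplication, and we replace it by upper bounds and reductions.
Our starting point is that two kinds of pairs can block a matching, and that they behave very differently.

\paragraph{Stable pairs.}
A pair is \emph{stable} if some stable matching contains it.
Relative to any stable matching that does not contain it, exactly one member of such a pair would like to switch.
Thus each stable pair imposes an \emph{equation} on a candidate matching.
Equations can be added up with random coefficients and checked all at once.

\paragraph{Pairs that are never matched.}
A pair that lies in no stable matching imposes only an \emph{implication}: if the man does worse than this woman, then she must do better than him.
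It is tempting to delete such pairs during preprocessing.
The following example shows that this is not sound.

\begin{example}\label{ex:intro}
Consider four men (left) and four women (right). The dots stand for the remaining agents in any order.
\[
\begin{array}{r@{\;}l@{\qquad\qquad}r@{\;}l}
a\colon & b\succ d\succ b'\succ\cdots & b\colon & a'\succ a\succ\cdots\\
a'\colon & b'\succ b\succ\cdots & b'\colon & a\succ a'\succ\cdots\\
c\colon & d\succ d'\succ\cdots & d\colon & c'\succ a\succ c\succ\cdots\\
c'\colon & d'\succ d\succ\cdots & d'\colon & c\succ c'\succ\cdots
\end{array}
\]
There are two ways to match $a,a'$ with $b,b'$ and two ways to match $c,c'$ with $d,d'$.
Three of the four combinations are stable, and there are no other stable matchings.
The fourth combination, $\{\{a,b'\},\{a',b\},\{c,d\},\{c',d'\}\}$, consists of stable pairs and is blocked by no stable pair.
It is blocked by $\{a,d\}$.
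In the language of rotations, $\{a,d\}$ says that $a$ and $a'$ may exchange partners only after $c$ and $c'$ have done so.
\hfill$\diamond$
\end{example}

A linear number of such exchanges can be tied together by an arbitrary bipartite graph of implications.
Checking stability then contains the problem of deciding whether a submatrix of a fixed Boolean matrix is zero.
We prove that, as far as polynomial savings are concerned, it is no harder than that problem either.

\paragraph{Our contributions.}
We distinguish the \emph{batch} problem, in which all matchings are given at once, from the \emph{online} problem, in which each must be checked before the next is revealed. Table~\ref{tab} gives an overview.

For the batch problem, checking $n$ matchings is at least as hard as detecting a triangle in a graph with $n/4$ vertices (Theorem~\ref{thm:triangle}).
The bound announced in~\cite{DD10} would therefore detect triangles in $N$-vertex graphs in $O(N^2\log^2N)$ time, whereas the fastest known method is matrix multiplication~\cite{IR78}.
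So either triangle detection is nearly quadratic, or that bound does not hold in its stated generality.
This conclusion uses only the announced running time; we make no claim about any particular step of its proof.
Independently of~\cite{DD10}, we show that $n$ matchings can be checked in $O(n^{1.791})$ time each, and larger polynomial batches in $O(n^{3/2+\varepsilon})$ time each (Theorem~\ref{thm:batch}).
The use of fast matrix multiplication cannot be avoided, in the sense of Corollary~\ref{cor:bmm}.

For the online problem, we give a deterministic test that takes $o(n^2)$ time after $O(n^2)$ preprocessing (Theorem~\ref{thm:word}).
We prove that $O(n^{2-\delta})$ amortized time is achievable for some $\delta>0$ if and only if the online matrix-vector (OMv) hypothesis is false (Theorem~\ref{thm:omv}).
This answers the question of Gusfield and Irving affirmatively when ``subquadratic'' means $o(n^2)$, and makes it equivalent to a central problem of fine-grained complexity when it means $n^{2-\Omega(1)}$.

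Finally, we locate the difficulty. A matching can be checked in $O(n+\mu)$ time, where $\mu$ counts the pairs that behave like $\{a,d\}$ in Example~\ref{ex:intro} (Theorem~\ref{thm:linear}). Under the OMv hypothesis this dependence on $\mu$ is optimal (Theorem~\ref{thm:mu}).
Our lower bounds on running time are conditional. An unconditional quadratic bound cannot come from counting memory accesses, since $O(n^{7/4})$ of them suffice (Theorem~\ref{thm:cell}).

\begin{table}[t]
\caption{Time per matching. Amortized bounds refer to $n$ matchings and include preprocessing. The number of essential pairs (Definition~\ref{def:essential}) is denoted by $\mu$.}\label{tab}
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Upper bound & Hardness\\
\midrule
Batch & $O(n^{1.791})$ amortized [Thm~\ref{thm:batch}] & triangle detection [Thm~\ref{thm:triangle}]\\
Online & $O(n^2\log\log n/\log n)$ [Thm~\ref{thm:word}] & $n^{2-\Omega(1)}$ amortized if and only if\\
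 & $n^2/2^{\Omega(\sqrt{\log n})}$ amortized [Cor~\ref{cor:lw}] & OMv hypothesis fails [Thm~\ref{thm:omv}]\\
Online, small $\mu$ & $O(n+\mu)$ [Thm~\ref{thm:linear}] & optimal under OMv [Thm~\ref{thm:mu}]\\
Cell probes & $O(n^{7/4})$ [Thm~\ref{thm:cell}] & \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
For background on stable matchings, see the books~\cite{GI89,Man13}.

We begin with work on verification.
Ng and Hirschberg~\cite{NH90} proved the quadratic lower bound for a single matching without preprocessing.
Gonczarowski, Nisan, Ostrovsky, and Rosenbaum~\cite{GNOR19} extended it to randomized algorithms that may preprocess the men's lists and the women's lists \emph{separately}.
Their communication argument does not apply once the two sides are preprocessed together, which is the setting here.
K\"unnemann, Moeller, Paturi, and Schneider~\cite{KMPS19} gave algorithms and conditional lower bounds for verification when the preferences have a succinct description.

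Next we turn to the origins of our techniques.
That a pair outside all stable matchings can force one rotation to precede another is classical.
It underlies the realization of arbitrary posets as rotation posets~\cite{IL86,GILS87}, and the profile in Section~\ref{sec:hard} is a realization of this kind for a poset with two levels.
Cutting sorted lists into buckets, with matrix multiplication between buckets and direct comparisons within them, goes back to Matou\v{s}ek~\cite{Mat91}. Hu and Polak~\cite{HP25} showed that several non-Boolean online products are equivalent to OMv.
Our linear-time test is a fingerprint in the style of Freivalds~\cite{Fre77}.
The cell-probe structure adapts the greedy argument of Larsen and Williams~\cite{LW17}.

\section{Basic Definitions, Notations, and Problems}

We write $[t]=\{1,\dots,t\}$.
Let $U$ be a set of $n$ men and $W$ a set of $n$ women.
A \emph{profile} $P$ gives each agent $x$ a strict order $\succ_x$ on the whole opposite side.
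The \emph{rank} $\rk_x(y)\in\{0,\dots,n-1\}$ is the number of agents that precede $y$ in this order.
All matchings are perfect, and $M(x)$ denotes the partner of $x$ in $M$.
A pair $\{u,w\}$ \emph{blocks} $M$ if $w\succ_u M(u)$ and $u\succ_w M(w)$, and $M$ is \emph{stable} if no pair blocks it.
The two members of a stable pair are \emph{stable partners} of each other.

We use the word RAM with words of $\Theta(\log n)$ bits.
The lists and the tables of ranks can be set up in $O(n^2)$ time, so we assume that both are available.

\subsection{Our Problems and Their Matrix Counterparts}

\probdef{\BST}{A profile $P$ and matchings $M_1,\dots,M_k$.}{Decide for each $i$ whether $M_i$ is stable in $P$.}

\probdef{\OST}{A profile $P$, followed by matchings $M_1,M_2,\dots$}{Preprocess $P$, and then decide whether $M_i$ is stable before $M_{i+1}$ is revealed.}

In the \textsc{OMv} problem we are given a Boolean $N\times N$ matrix $A$ and then $N$ Boolean vectors $v$, one at a time. Each Boolean product $Av$ must be output before the next vector arrives.
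The \emph{OMv hypothesis}~\cite{HKNS15} states that for no $\varepsilon>0$ can this be done in $O(N^{3-\varepsilon})$ total time with error probability at most $1/3$.
In the \textsc{OuMv} problem the queries are $N$ pairs of sets $X,Y\subseteq[N]$, and we must decide whether the submatrix $A[X,Y]$ is zero.
Unless stated otherwise, an error probability refers to the whole sequence of answers.

\begin{proposition}\label{prop:matrix}
The following statements are known.
\begin{enumerate}
\item[(i)] {\normalfont\cite{HKNS15}} If, for some $\varepsilon>0$, \textsc{OuMv} can be solved with polynomial preprocessing time, $O(N^{3-\varepsilon})$ further time, and error probability at most $1/3$, then the OMv hypothesis is false.
\item[(ii)] {\normalfont\cite{LW17}} \textsc{OMv} has a randomized algorithm with total time $N^3/2^{\Omega(\sqrt{\log N})}$.
\item[(iii)] {\normalfont\cite{VW18}} An $O(N^{3-\varepsilon})$-time algorithm for triangle detection yields, by a combinatorial reduction, an $O(N^{3-\varepsilon'})$-time algorithm for Boolean matrix multiplication, for some $\varepsilon'>0$.
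\item[(iv)] {\normalfont\cite{ADVXXZ25}} Two $N\times N$ matrices can be multiplied in $O(N^{2.372})$ time.
\item[(v)] {\normalfont\cite{LR83}} For every $\eta>0$ there is an integer $r\ge1$ such that an $N^r\times N$ matrix can be multiplied by an $N\times N$ matrix with $O(N^{r+1+\eta})$ arithmetic operations.
\end{enumerate}
\end{proposition}

\subsection{Which Pairs Need to Be Checked}

We need three standard facts about stable matchings.

\begin{proposition}[\cite{GS62,Gus87,GI89}]\label{prop:sm}
For every profile the following hold.
\begin{enumerate}
\item[(i)] There is a stable matching in which every man has his best and every woman her worst stable partner. The same holds with the two sides exchanged.
\item[(ii)] If a stable matching $M$ does not contain the stable pair $\{u,w\}$, then exactly one of $w\succ_u M(u)$ and $u\succ_w M(w)$ holds.
\item[(iii)] All stable pairs can be computed in $O(n^2)$ time.
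\end{enumerate}
\end{proposition}

\begin{definition}[Essential pairs]\label{def:essential}
A pair is \emph{essential} if it is not a stable pair and each of its members ranks the other strictly between his or her best and worst stable partners.
We denote the number of essential pairs by $\mu$.
\end{definition}

In Example~\ref{ex:intro}, the only essential pair is $\{a,d\}$.

\begin{lemma}\label{lem:essential}
Let $M$ be a matching that consists of stable pairs. Then every pair that blocks $M$ is stable or essential.
\end{lemma}

\begin{proof}
Let $\{u,w\}$ block $M$ and assume that it is not a stable pair.
Since $M(u)$ and $M(w)$ are stable partners, each of $u$ and $w$ prefers the other to his or her worst stable partner.
If $u$ also preferred $w$ to his best stable partner, then $\{u,w\}$ would block the first matching of Proposition~\ref{prop:sm}(i).
As $w$ is not his best stable partner, he ranks her below that partner.
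The symmetric argument applies to $w$. Hence the pair is essential.
\end{proof}

\section{Hardness of Stability Testing}\label{sec:hard}

All results of this section come from one construction, which combines copies of the two halves of Example~\ref{ex:intro}.

\paragraph{Construction.}
Let $A$ be a Boolean $N\times N$ matrix.
For each row $i$ we create a \emph{block} with men $a_i,a_i'$ and women $b_i,b_i'$.
For each column $j$ we create a block with men $c_j,c_j'$ and women $d_j,d_j'$.
Thus $n=4N$.
The profile $P(A)$ has the following lists, where $[S]$ denotes the members of $S$ in any order.
\[
\begin{array}{r@{\;}l@{\qquad}r@{\;}l}
a_i\colon & b_i\succ[\{d_j\mid A_{ij}=1\}]\succ b_i'\succ\cdots & b_i\colon & a_i'\succ a_i\succ\cdots\\
a_i'\colon & b_i'\succ b_i\succ\cdots & b_i'\colon & a_i\succ a_i'\succ\cdots\\
c_j\colon & d_j\succ d_j'\succ\cdots & d_j\colon & c_j'\succ[\{a_i\mid A_{ij}=1\}]\succ c_j\succ\cdots\\
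c_j'\colon & d_j'\succ d_j\succ\cdots & d_j'\colon & c_j\succ c_j'\succ\cdots
\end{array}
\]
We call the agents in front of the dots \emph{displayed}.
Each block can be matched internally in two ways. One gives both men their first choices, and the other gives both women their first choices.

For $X,Y\subseteq[N]$, let $M(X,Y)$ match every block internally.
Row block $i$ is matched in favor of the women if and only if $i\in X$.
Column block $j$ is matched in favor of the men if and only if $j\in Y$.
We can build $P(A)$ in $O(N^2)$ time and $M(X,Y)$ in $O(N)$ time.

\begin{lemma}\label{lem:construction}
For every Boolean matrix $A$ the following hold in $P(A)$.
\begin{enumerate}
\item[(i)] The pairs that block $M(X,Y)$ are exactly the pairs $\{a_i,d_j\}$ with $i\in X$, $j\in Y$, and $A_{ij}=1$. In particular, $M(X,Y)$ is stable if and only if $A[X,Y]$ is zero.
\item[(ii)] The stable pairs are exactly the man-woman pairs inside blocks. So every agent has two stable partners, and $\mu$ is the number of ones in $A$.
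\end{enumerate}
\end{lemma}

\begin{proof}
For (i), every agent has a displayed partner in $M(X,Y)$. Hence the members of a blocking pair are displayed in each other's lists.
They are not in the same block, because in each block either both men or both women have their first choices.
This leaves the pairs $\{a_i,d_j\}$ with $A_{ij}=1$.
Man $a_i$ prefers $d_j$ to his partner exactly when that partner is $b_i'$, that is, when $i\in X$.
Woman $d_j$ prefers $a_i$ to her partner exactly when that partner is $c_j$, that is, when $j\in Y$.

For (ii), the matchings $M(\emptyset,[N])$ and $M([N],\emptyset)$ are stable by (i), and together they contain all pairs inside blocks.
The first gives every man his first choice. By Proposition~\ref{prop:sm}(i), it gives every woman her worst stable partner.
Symmetrically, the second gives every man his worst stable partner.
Thus all stable partners are displayed.
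Consequently, in every stable matching, $b_i$ and $b_i'$ are matched with $a_i$ and $a_i'$, while $c_j$ and $c_j'$ are matched with $d_j$ and $d_j'$.
The pairs that lie strictly between stable partners are precisely the pairs $\{a_i,d_j\}$ with $A_{ij}=1$.
\end{proof}

We first apply the construction to the batch problem.

\begin{theorem}\label{thm:triangle}
Suppose that \BST{} with $k=n$ can be solved in time $T(n)$ on profiles in which every agent has two stable partners.
Then we can find all vertices that lie in a triangle of an $N$-vertex graph in time $T(4N)+O(N^2)$.
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix of the graph, and let $\Gamma(v)$ be the neighborhood of vertex $v$.
Then $v$ lies in a triangle if and only if $A[\Gamma(v),\Gamma(v)]$ is not zero.
By Lemma~\ref{lem:construction}, this holds if and only if $M(\Gamma(v),\Gamma(v))$ is unstable in $P(A)$.
We test these $N$ matchings, each repeated four times, in one batch.
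\end{proof}

With $m\le n^2$ and $k=n$, a running time of $O((m+kn)\log^2 n)$ gives $T(n)=O(n^2\log^2 n)$. This is the consequence of~\cite{DD10} stated in the introduction.

For the online problem, the reduction works for every polynomial number of essential pairs.

\begin{theorem}\label{thm:mu}
Let $1<\gamma\le 2$ and $\varepsilon>0$. Unless the OMv hypothesis fails, no algorithm for \OST{} on profiles with $\mu\le n^\gamma$ has polynomial preprocessing time, time $O(n^{\gamma-\varepsilon})$ per matching, and error probability at most $1/3$ per matching.
\end{theorem}

\begin{proof}
Let $A$ be an $N\times N$ instance of \textsc{OuMv}, and put $n=\max\{4N,\lceil N^{2/\gamma}\rceil\}$.
We extend $P(A)$ by $n-4N$ couples whose members rank each other first. The old agents rank the new ones last.
Every stable matching contains the new couples, and adding them to a matching of $P(A)$ does not change its blocking pairs.
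Hence the new profile has $\mu\le N^2\le n^\gamma$.

We answer a query $(X,Y)$ by testing $M(X,Y)$ together with the new couples.
Running $O(\log N)$ independent copies of the assumed algorithm and taking the majority makes all $N$ answers correct with probability at least $2/3$.
The preprocessing is polynomial in $N$.
Since $n=\Theta(N^{2/\gamma})$, each query takes time $O((N^{2/\gamma}+N^{2-2\varepsilon/\gamma})\log N)$.
Both exponents are smaller than two, so Proposition~\ref{prop:matrix}(i) applies.
\end{proof}

\section{Algorithms for Stability Testing}

We now go in the opposite direction.
In $P(A)$ each agent has only two relevant positions, whereas in general there can be $n$.
In Section~\ref{sec:buckets} we show that a few positions per agent suffice for all pairs except those close to a current partner.
Sections~\ref{sec:batch} and~\ref{sec:online} use this for the batch and online problems.
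Section~\ref{sec:linear} treats profiles with few essential pairs.

\subsection{From Blocking Pairs to a Boolean Matrix}\label{sec:buckets}

\begin{definition}[Buckets, far and near pairs]
A \emph{$K$-bucketing} assigns to each agent $x$ a function $\bk_x$ from the opposite side to $[K]$ that is nondecreasing along the list of $x$.
A pair $\{u,w\}$ is a \emph{far blocking pair} of $M$ if
\[
\bk_u(w)<\bk_u(M(u))\quad\text{and}\quad \bk_w(u)<\bk_w(M(w)).
\]
Such a pair does block $M$. Every other blocking pair is called \emph{near}.
\end{definition}

Given a $K$-bucketing, we define a Boolean matrix $B$ with rows $U\times[K]$ and columns $W\times[K]$.
Its entry in row $(u,\alpha)$ and column $(w,\beta)$ is one if and only if $\alpha=\bk_u(w)$ and $\beta=\bk_w(u)$.
For a matching $M$, let
\[
X_M=\{(u,\alpha)\mid \alpha<\bk_u(M(u))\},\qquad Y_M=\{(w,\beta)\mid \beta<\bk_w(M(w))\}.
\]
The matrix takes $O(n^2K^2)$ time to write down, and the two sets take $O(nK)$ time.

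The \emph{uniform} $K$-bucketing, for $K\le n$, is $\bk_x(y)=1+\lfloor \rk_x(y)/\lceil n/K\rceil\rfloor$.

\begin{lemma}\label{lem:buckets}
The following hold for every profile.
\begin{enumerate}
\item[(i)] For every bucketing, $M$ has a far blocking pair if and only if $B[X_M,Y_M]$ is not zero.
\item[(ii)] For the uniform $K$-bucketing, we can decide in $O(n^2/K)$ time whether $M$ has a near blocking pair.
\item[(iii)] If every agent has at most $h$ stable partners, then in $O(n^2)$ time we can compute an $(h+1)$-bucketing under which no matching that consists of stable pairs has a near blocking pair.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), each pair $\{u,w\}$ contributes exactly one nonzero entry to $B$. By definition, this entry lies in $X_M\times Y_M$ if and only if the pair is a far blocking pair.

For (ii), a blocking pair satisfies both inequalities of the definition weakly.
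If it is near, then one of them is an equality.
So one member $x$ has the other in the same bucket as $M(x)$.
There are at most $2n\lceil n/K\rceil$ such pairs. We read them off the lists and check each in constant time.

For (iii), let $\bk_x(y)$ be one plus the number of stable partners $z$ of $x$ with $\rk_x(z)\le\rk_x(y)$.
By Proposition~\ref{prop:sm}(iii), these values can be computed in $O(n^2)$ time.
If $M(x)$ is a stable partner and $y\succ_x M(x)$, then $M(x)$ is counted in $\bk_x(M(x))$ but not in $\bk_x(y)$.
Hence $\bk_x(y)<\bk_x(M(x))$, and every blocking pair is far.
\end{proof}

\subsection{Testing a Batch of Matchings}\label{sec:batch}

\begin{lemma}\label{lem:batch}
Suppose that the Boolean product of two $n\times n$ matrices can be computed in $O(n^{\tau})$ time, where $2\le\tau\le3$.
Then $k\ge n$ matchings can be tested in $O(k\,n^{1+\tau/3})$ time.
If every agent has at most $h$ stable partners, then $O(k\,h^2n^{\tau-1})$ time also suffices.
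\end{lemma}

\begin{proof}
We split the matchings into $\lceil k/n\rceil$ groups, so it is enough to treat $k=n$.
Fix a $K$-bucketing.
Let $C$ be the $n\times nK$ matrix whose rows are the indicator vectors of the sets $X_{M_i}$.
The Boolean product $CB$ splits into $K^2$ products of $n\times n$ matrices and takes $O(K^2n^\tau)$ time.
By Lemma~\ref{lem:buckets}(i), $M_i$ has a far blocking pair if and only if row $i$ of $CB$ has a one in a column of $Y_{M_i}$.

For the first bound we use the uniform bucketing with $K=\lceil n^{1-\tau/3}\rceil$ and check the near pairs by Lemma~\ref{lem:buckets}(ii).
The total time is $O(K^2n^\tau+n^3/K)=O(n^{2+\tau/3})$.

For the second bound we first reject every matching that contains a pair which is not stable.
Then we use the bucketing of Lemma~\ref{lem:buckets}(iii), for which there are no near blocking pairs.
\end{proof}

\begin{theorem}\label{thm:batch}
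\BST{} can be solved in $O(k\,n^{1.791})$ time for all $k\ge n$.
Moreover, for every $\varepsilon>0$ there is a constant $c$ such that it can be solved in $O(k\,n^{3/2+\varepsilon})$ time for all $k\ge n^c$.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:batch} with $\tau=2.372$.

For the second, take the uniform bucketing with $K=\lceil\sqrt n\rceil$ and put $D=nK$.
Let $r$ be given by Proposition~\ref{prop:matrix}(v) for $\eta=\varepsilon/2$, and choose $c$ so that $n^c\ge D^r$ for all $n\ge2$.
We process the matchings in groups of $D^r$.
For each group, $CB$ is the product of a $D^r\times D$ matrix and a $D\times D$ matrix.
Viewed as an integer product it has entries at most $D$, so it can be computed with arithmetic on $O(\log n)$-bit numbers.
Up to logarithmic factors, this costs $O(D^{1+\eta})=O(n^{3/2+3\varepsilon/4})$ per matching.
The near pairs cost $O(n^{3/2})$ per matching, and building $B$ costs $O(D^2)=O(kD)$.
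\end{proof}

Combining Theorem~\ref{thm:triangle} and Proposition~\ref{prop:matrix}(iii) with Lemma~\ref{lem:batch} gives the following.

\begin{corollary}\label{cor:bmm}
\BST{} with $k=n$ and Boolean matrix multiplication are equivalent under combinatorial subcubic reductions.
That is, an algorithm with running time $n^{3-\Omega(1)}$ for either problem yields one for the other, and the reductions use no algebraic matrix multiplication.
\end{corollary}

\subsection{Testing Matchings Online}\label{sec:online}

We start with a bound that respects the quadratic preprocessing budget and holds for every single matching.

\begin{theorem}\label{thm:word}
After $O(n^2)$ preprocessing, each matching can be tested deterministically in $O(n^2\log\log n/\log n)$ time.
\end{theorem}

\begin{proof}
Take the uniform bucketing with $K=\lceil\log n/\log\log n\rceil$.
For each man $u$ and each $\alpha\in[K]$, define a vector $z_{u,\alpha}\in[K]^W$ by
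\[
z_{u,\alpha}(w)=\begin{cases}\bk_w(u)&\text{if }\bk_u(w)<\alpha,\\ K&\text{otherwise.}\end{cases}
\]
We pack its entries into fields of $\lceil\log_2(K+1)\rceil+1$ bits, where the top bit of each field is a guard bit.
A vector then occupies $O(n\log K/\log n)=O(n/K)$ words.
We obtain $z_{u,\alpha+1}$ by copying $z_{u,\alpha}$ and overwriting the fields of the $O(n/K)$ women in bucket $\alpha$.
Thus all $nK$ vectors are built in $O(n^2)$ time.

Given $M$, we pack the vector $y$ with $y(w)=\bk_w(M(w))$ in the same way.
Let $\alpha=\bk_u(M(u))$.
Since $y(w)\le K$, the pair $\{u,w\}$ is a far blocking pair if and only if $z_{u,\alpha}(w)<y(w)$.
To test this for all $w$, we set the guard bits of $z_{u,\alpha}$ and subtract $y$ word by word.
No borrow leaves a field, and a guard bit is cleared exactly where $z_{u,\alpha}(w)<y(w)$.
This takes $O(n/K)$ time per man.
Together with Lemma~\ref{lem:buckets}(ii), the test takes $O(n^2/K)$ time.
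\end{proof}

Larger savings follow from any algorithm for \textsc{OMv}.

\begin{lemma}\label{lem:online}
Suppose that \textsc{OMv} can be solved in total time $n^3/g$ with error probability at most $1/3$, where $1\le g=g(n)\le n$.
Then $n$ matchings can be tested online in total time $O(n^3\log n/g^{1/3})$, including preprocessing, with error probability at most $1/n$.
\end{lemma}

\begin{proof}
Take the uniform bucketing with $K=\lceil g^{1/3}\rceil$ and split $B$ into $K^2$ matrices of size $n\times n$.
For each of them we run $O(\log n)$ independent copies of the \textsc{OMv} algorithm and use the majority of their outputs.
By the Chernoff bound and a union bound, with probability at least $1-1/n$ every one of the $K^2$ matrices has a majority of copies that answer all $n$ queries correctly.

Given $M$, one query to each matrix gives the Boolean product of $B$ with the indicator vector of $Y_M$.
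We check whether this product has a one in $X_M$, and we check the near pairs directly.
By Lemma~\ref{lem:buckets}, this decides whether $M$ is stable.
The total time is $O(K^2(n^3/g+n^2)\log n+n^3/K)$, which is $O(n^3\log n/g^{1/3})$ since $g\le n$.
\end{proof}

Proposition~\ref{prop:matrix}(ii) now gives an unconditional saving that exceeds every power of $\log n$.

\begin{corollary}\label{cor:lw}
A randomized algorithm can test $n$ matchings online in amortized time $n^2/2^{\Omega(\sqrt{\log n})}$ each, including preprocessing.
\end{corollary}

We can now state our main result for the online problem.

\begin{theorem}\label{thm:omv}
The following statements are equivalent, where all algorithms may err with probability at most $1/3$.
\begin{enumerate}
\item[(i)] The OMv hypothesis is false.
\item[(ii)] For some $\delta>0$, we can test $n$ matchings online in $O(n^{3-\delta})$ total time, including preprocessing.
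\item[(iii)] For some $\delta>0$, we can test $n$ matchings online in $O(n^{3-\delta})$ total time after polynomial preprocessing, on profiles in which every agent has two stable partners.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Apply Lemma~\ref{lem:online} with $g=n^{\varepsilon}$ for a sufficiently small $\varepsilon>0$. Any $\delta<\varepsilon/3$ will do.

(ii) $\Rightarrow$ (iii): This is immediate.

(iii) $\Rightarrow$ (i): Given an $N\times N$ instance $A$ of \textsc{OuMv}, we preprocess $P(A)$.
We answer each query $(X,Y)$ by testing $M(X,Y)$.
By Lemma~\ref{lem:construction}, the profile has the required form and the answers are correct whenever the tests are.
There are $N\le n=4N$ queries, so the time after preprocessing is $O(N^{3-\delta}+N^2)$.
Proposition~\ref{prop:matrix}(i) completes the proof.
\end{proof}

One may wonder whether the hypothesis can be replaced by an information-theoretic argument, as in~\cite{NH90,GNOR19}.
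The next result rules this out.
In the \emph{cell-probe model}, preprocessing and computation are free, and we count only the memory words read during a query.

\begin{theorem}\label{thm:cell}
There is a deterministic cell-probe data structure of $O(n^2)$ words that tests every matching with $O(n^{7/4})$ probes.
\end{theorem}

\begin{proof}
Take the uniform bucketing with $K=\lceil n^{1/4}\rceil$, and let $t=n^{3/2}K$.
We say that $M$ \emph{covers} the positions $X_M\times Y_M$ of $B$.
By Lemma~\ref{lem:buckets}(i), a stable matching covers only zeros.

We choose stable matchings $S_1,\dots,S_r$ greedily.
As long as some stable matching covers more than $t$ positions that no chosen matching covers, we add it to the sequence.
Since $B$ has $n^2K^2$ positions, $r\le n^2K^2/t=O(n^{3/4})$.
We store the lists, the rank tables, and the $2n$ numbers $\bk_x(S_i(x))$ for each $i$.

Given $M$, we determine $X_M$ and $Y_M$ with $O(n)$ probes and read all stored bucket numbers with $O(rn)$ probes.
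From these we compute the positions that $M$ covers and no $S_i$ covers.
If there are more than $t$ of them, then $M$ is unstable, since otherwise the greedy choice would have continued.
If there are at most $t$, we evaluate $B$ at each of them with two probes to the rank tables.
All other positions covered by $M$ hold zeros, so we learn whether $M$ has a far blocking pair.
The near pairs take $O(n^2/K)$ probes.
The total is $O(rn+t+n^2/K)=O(n^{7/4})$.
\end{proof}

\subsection{Profiles with Few Essential Pairs}\label{sec:linear}

A profile may have $n^2$ stable pairs. The next theorem shows that they never make testing expensive, and together with Theorem~\ref{thm:mu} it identifies $\mu$ as the relevant parameter.

\begin{theorem}\label{thm:linear}
For every constant $c\ge1$, after $O(n^2)$ randomized preprocessing each matching can be tested in $O(n+\mu)$ time.
Stable matchings are always accepted, and each fixed unstable matching is accepted with probability at most $n^{-c}$.
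\end{theorem}

\begin{proof}
Let $S$ be the set of stable pairs.
By Proposition~\ref{prop:sm}(iii), we can compute $S$ and the essential pairs in $O(n^2)$ time.
Let $Q$ be the least power of two with $Q\ge n^c$, and choose $r_e\in\mathbb Z_Q$ uniformly and independently for all $e\in S$.
We store $R=\sum_{e\in S}r_e$ and, for all agents $x$ and $y$ on opposite sides, the prefix sum
\[
R_x(y)=\sum_{z\,:\;z\succ_x y,\ \{x,z\}\in S} r_{\{x,z\}}.
\]
This takes $O(n^2)$ time.
We accept $M$ if $M\subseteq S$, no essential pair blocks $M$, and
\begin{equation}\label{eq:hash}
\sum_{e\in M}r_e+\sum_{x\in U\cup W}R_x(M(x))\equiv R \pmod Q.
\end{equation}
These conditions can be checked in $O(n+\mu)$ time.

To prove correctness, let $M\subseteq S$.
For $e\in M$ put $\lambda_e=1$. For $e\in S\setminus M$, let $\lambda_e$ be the number of members of $e$ who prefer the other member to their partner in $M$.
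The left-hand side of~\eqref{eq:hash} equals $\sum_{e\in S}\lambda_e r_e$, so~\eqref{eq:hash} says that
\[
\sum_{e\in S}(\lambda_e-1)\,r_e\equiv0\pmod Q.
\]
If $M$ is stable, then $\lambda_e=1$ for all $e\in S$ by Proposition~\ref{prop:sm}(ii), and $M$ is accepted.

Now suppose that $M$ is unstable and passes the first two checks.
By Lemma~\ref{lem:essential}, some $e\in S$ blocks $M$, and then $\lambda_e-1=1$.
For any values of the other coefficients, exactly one value of $r_e$ satisfies the congruence.
Hence $M$ is accepted with probability $1/Q\le n^{-c}$.
\end{proof}

\section{Conclusion and Open Questions}

Checking stability after preprocessing is, up to the size of the polynomial saving, the same task as checking a submatrix of a fixed Boolean matrix for zeros.
For batches this gives a subquadratic test by fast matrix multiplication, and Corollary~\ref{cor:bmm} shows that a combinatorial test with a polynomial saving would be a breakthrough for Boolean matrix multiplication.
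For matchings that arrive one at a time, $o(n^2)$ is achievable, and a polynomial saving is equivalent to refuting the OMv hypothesis.
Linear time is available when few pairs are essential.

Several questions remain.
First, we have not determined the exact exponent of the batch problem.
If $\omega$ is the exponent of matrix multiplication, then testing $n$ matchings is at least as hard as triangle detection and takes time $n^{2+\omega/3+o(1)}$.
By Lemma~\ref{lem:batch}, the upper bound drops to $n^{\omega+o(1)}$ when every agent has $n^{o(1)}$ stable partners.
Can this restriction be removed?

Second, the test of Theorem~\ref{thm:linear} is randomized. Is $O(n+\mu)$ time possible deterministically?

Finally, Theorem~\ref{thm:cell} does not use the lattice structure of stable matchings. It would be interesting to know whether that structure allows substantially fewer probes.

\begin{thebibliography}{99}\small

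\bibitem{ADVXXZ25} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{Proc.\ SODA}, 2025.

\bibitem{DD10} J.~Dabney and B.~C. Dean. An efficient algorithm for batch stability testing. \emph{Algorithmica}, 58(1), 2010.

\bibitem{Fre77} R.~Freivalds. Probabilistic machines can use less running time. In \emph{Proc.\ IFIP Congress}, 1977.

\bibitem{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.

\bibitem{GNOR19} Y.~A. Gonczarowski, N.~Nisan, R.~Ostrovsky, and W.~Rosenbaum. A stable marriage requires communication. \emph{Games and Economic Behavior}, 118, 2019. arXiv:1405.7709.

\bibitem{Gus87} D.~Gusfield. Three fast algorithms for four problems in stable marriage. \emph{SIAM Journal on Computing}, 16(1), 1987.

\bibitem{GI89} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

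\bibitem{GILS87} D.~Gusfield, R.~W. Irving, P.~Leather, and M.~Saks. Every finite distributive lattice is a set of stable matchings for a small stable marriage instance. \emph{Journal of Combinatorial Theory, Series A}, 44(2), 1987.

\bibitem{HKNS15} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{Proc.\ STOC}, 2015.

\bibitem{HP25} B.~Hu and A.~Polak. Non-Boolean OMv: One more reason to believe lower bounds for dynamic problems. In \emph{Proc.\ ESA}, 2025.

\bibitem{IL86} R.~W. Irving and P.~Leather. The complexity of counting stable marriages. \emph{SIAM Journal on Computing}, 15(3), 1986.

\bibitem{IR78} A.~Itai and M.~Rodeh. Finding a minimum circuit in a graph. \emph{SIAM Journal on Computing}, 7(4), 1978.

\bibitem{KMPS19} M.~K\"unnemann, D.~Moeller, R.~Paturi, and S.~Schneider. Subquadratic algorithms for succinct stable matching. \emph{Algorithmica}, 81, 2019. arXiv:1510.06452.

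\bibitem{LW17} K.~G. Larsen and R.~Williams. Faster online matrix-vector multiplication. In \emph{Proc.\ SODA}, 2017.

\bibitem{LR83} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoretical Computer Science}, 23, 1983.

\bibitem{Man13} D.~F. Manlove. \emph{Algorithmics of Matching Under Preferences}. World Scientific, 2013.

\bibitem{Mat91} J.~Matou\v{s}ek. Computing dominances in $E^n$. \emph{Information Processing Letters}, 38(5), 1991.

\bibitem{NH90} C.~Ng and D.~S. Hirschberg. Lower bounds for the stable marriage problem and its variants. \emph{SIAM Journal on Computing}, 19(1), 1990.

\bibitem{VW18} V.~Vassilevska Williams and R.~R. Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{Journal of the ACM}, 65(5), 2018.

\end{thebibliography}

\end{document}
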